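\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Luttinger equivalence in Kodaira dimensions zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that minimal K\"ahler surfaces with rational K\"ahler classes and equal characteristic numbers are related by Luttinger surgeries in two cases: in Kodaira dimension zero, apart from Enriques surfaces, and in Kodaira dimension one, when $c_2>0$ and $[\omega]^2>3c_2(K\cdot[\omega])^2$. This answers a question of Auroux for these surfaces. We also prove the conjecture of Ho and Li that Luttinger surgeries on $T^4$ produce every oriented torus bundle over the torus.
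\end{abstract}
\maketitle

\section{Introduction}
Let $(X,\omega)$ be a closed connected symplectic 4-manifold with canonical class $K$. A Luttinger surgery \cite{Lu, ADK} along a Lagrangian torus can change the fundamental group, the homology and the Seiberg-Witten invariants of $X$. It does not change the \emph{characteristic numbers}
$$K^2,\qquad c_2,\qquad K\cdot[\omega],\qquad [\omega]^2.$$
We call two symplectic 4-manifolds \emph{Luttinger equivalent} if a finite sequence of such surgeries and symplectomorphisms leads from one to the other. Auroux asked in \cite[Question 2.6]{A} whether integral symplectic 4-manifolds with the same characteristic numbers are always Luttinger equivalent.

Ho and Li proved in \cite{HL} that minimality and the Kodaira dimension $\kappa$ are invariants as well. Iida \cite{I} used the invariance of $\kappa$ to answer the question negatively, and Dai, Hao and Ning \cite{DHN} found minimal counterexamples among ruled surfaces and Enriques surfaces. In the positive direction, it is known that Luttinger surgeries can twist the monodromy of a given fibration or the gluing of a given fiber sum \cite{ADK, A}. In this paper we prove converses to the theorem of Ho and Li. The main one concerns $\kappa=1$, where the fibration itself has to be changed.

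\begin{theorem}\label{one}
Let $(X_1,\omega_1)$ and $(X_2,\omega_2)$ be minimal K\"ahler surfaces with $\kappa=1$, rational K\"ahler classes and the same characteristic numbers. If $c_2>0$ and
$$[\omega]^2>3c_2\,(K\cdot[\omega])^2,$$
then they are Luttinger equivalent. The inequality can be weakened to
\begin{equation}\label{bound}
[\omega_i]^2>\frac{c_2}{12}\,([\omega_i]\cdot F_i)^2,\qquad i=1,2,
\end{equation}
where $F_i$ is a regular fiber of the elliptic fibration of $X_i$.
\end{theorem}

For integral classes with given $c_2>0$ and $K\cdot[\omega]$, only finitely many values of $[\omega]^2$ are left out. No assumption is made on the genus of the base or on the multiple fibers.

\begin{cor}\label{log}
Any two minimal projective surfaces with $\kappa=1$ and the same $c_2>0$ carry Luttinger equivalent integral K\"ahler forms.
\end{cor}

For instance, this applies to any two Dolgachev surfaces. More generally, logarithmic transforms between such surfaces can be replaced by Luttinger surgeries, although, as noted in \cite{HL}, a logarithmic transform may change $\kappa$.

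For $\kappa=0$ no bound on the volume is needed.

\begin{theorem}\label{zero}
Consider minimal K\"ahler surfaces with $\kappa=0$ and rational K\"ahler classes, other than Enriques surfaces. Two of them are Luttinger equivalent if and only if they have the same $c_2$ and $[\omega]^2$.
\end{theorem}

Enriques surfaces must be excluded, by \cite{DHN}. The other known minimal symplectic 4-manifolds with $\kappa=0$ are torus bundles over the torus. For these we prove Conjecture 4.9 of \cite{HL}.

\begin{theorem}\label{bundle}
Every oriented torus bundle over the torus has a symplectic form with which it is Luttinger equivalent to $(T^4,\omega_{std})$.
\end{theorem}

The case of Lagrangian bundles was observed in \cite{HL}, and other special cases appear in \cite{ADK, BK}. The last two theorems use the following result, which needs no complex structure.

\begin{theorem}\label{circle}
Closed symplectic 4-manifolds with rational symplectic classes and free symplectic circle actions are Luttinger equivalent if and only if they have the same $K\cdot[\omega]$ and $[\omega]^2$.
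\end{theorem}

The proof of Theorem \ref{one} has three steps. We first make the K\"ahler form flat away from the singular fibers. Next, Luttinger surgeries move its class to any rational class with the same fiber area and square. For suitable classes, the two surfaces then split along 3-tori into matching pieces, although the matching does not respect the elliptic fibrations.

We do not settle Auroux's question for $\kappa=1$ when \eqref{bound} fails, nor for $\kappa=1$ and $c_2=0$ beyond Theorem \ref{circle}. We also do not prove Conjecture 4.8 of \cite{HL}, that Luttinger surgeries preserve the diffeomorphism types of the K3 and Enriques surfaces.

Section 2 shows that regluing along certain hypersurfaces is a Luttinger equivalence, and deduces Theorem \ref{circle}. Section 3 contains the proofs of Theorems \ref{zero} and \ref{bundle}. Flat forms on elliptic surfaces are studied in section 4, and Theorem \ref{one} is proved in section 5.

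\section{Luttinger surgery}

This section describes the operations used in all later arguments. We write $\sim$ for Luttinger equivalence; it is symmetric because a surgery can be undone by another one. The \emph{volume} of a region is the integral of $\omega^2$, and $S^1=\R/\Z$.

\subsection{Construction}
Let $Q$ be an open rectangle around the origin of the $(y_1,y_2)$-plane, and suppose that
$$U=T^2\times Q,\qquad \omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2,$$
is symplectically embedded in $X$. Let $\rho(y_1)$ increase from $0$ to $1$ in a short interval around $0$. The Luttinger surgery along $T^2\times 0$ and the $x_1$-circle, with coefficient $k$, cuts $U$ along $y_2=0$ and reglues by $x_1\mapsto x_1+k\rho(y_1)$.

The class of the new form depends on the position of the torus (compare \cite{ADK}). We use this to change symplectic forms continuously.

\begin{lemma}\label{local}
Let $p:U'\to Q$ be a principal $T^2$-bundle with an invariant symplectic form whose moment map is $p$. Suppose that it is identified with $U$, equivariantly and symplectically, over the complement of a compact subset of $Q$. Then replacing $U$ by $U'$ is a Luttinger equivalence. In particular, $(X,\omega+p^*\tau)\sim(X,\omega)$ for every compactly supported 2-form $\tau$ on $Q$.
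\end{lemma}

\begin{proof}
The bundle has a relative Chern class in $H^2_c(Q;\Z^2)=\Z^2$. A surgery along a fiber and a curve $\gamma$ gives a bundle of the same kind, and changes this class by $\pm k[\gamma]$. So we may assume that the class is zero. Then $U'=T^2\times Q$, and its form is $\omega_0+p^*\tau$ with $\tau$ compactly supported, since it has the same moment map as $\omega_0$. The map $x\mapsto x+b(y)$ changes $\tau$ by $d(b_1dy_1+b_2dy_2)$. Hence only $\int\tau$ matters, and it remains to realize each value of this integral.

Perform surgeries along the $x_1$-circle with coefficient $k$ over $(0,0)$ and $-k$ over $(t,0)$. Together they reglue by $x_1\mapsto x_1+f(y_1)$, where $f(y)=k\rho(y)-k\rho(y-t)$ has compact support. Let $\zeta(y_2)$ be a cutoff function equal to $1$ near $0$. Apply $x_1\mapsto x_1+\zeta(y_2)f(y_1)$ on one side of the cut. This identifies the result with $\omega_0+p^*\tau$, where $\int\tau=\pm\int f=\pm kt$. Every nonzero number arises in this way.
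\end{proof}

\subsection{Regluing along walls}

\begin{definition}
Let $(\Sigma,\sigma)$ be a connected surface with an area form, either closed or the interior of a compact surface. A wall in $(X,\omega)$ is an embedded hypersurface $Y=\Sigma\times S^1$ with $\omega|_Y=\sigma$. We denote by $G(Y)$ the group of compactly supported diffeomorphisms of $Y$ which preserve $\sigma$ and the orientation.
\end{definition}

For example, a 3-torus on which $\omega$ is constant and has closed characteristics is a wall with $\Sigma=T^2$. Near a compact subset of a wall we have coordinates $(z,\theta,s)\in\Sigma\times S^1\times(-\epsilon,\epsilon)$ with $\omega=\sigma+d\theta\wedge ds$. For $\psi\in G(Y)$, let $X_\psi$ be obtained by cutting along $Y$ and regluing by $\psi$. By the coisotropic neighborhood theorem \cite{MS}, it is a symplectic manifold, well defined up to symplectomorphism.

\begin{prop}\label{reglue}
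$X_\psi\sim X$ for every $\psi\in G(Y)$.
\end{prop}

\begin{proof}
The wall persists in $X_\psi$ and successive regluings compose, so it suffices to treat generators of $G(Y)$. We use two kinds.

(a) Suppose that $\psi$ is induced by a Hamiltonian flow which is supported in the collar and preserves $Y$. Applying the time-one map on one side of $Y$ gives $X_\psi\cong X$. Let $\zeta(s)$ be a cutoff function equal to $1$ near $0$. The Hamiltonians $\zeta(s)H_t(z)$ give all compactly supported Hamiltonian diffeomorphisms of $\Sigma$. The Hamiltonians $\zeta(s)\,s\,v_t(z,\theta)$ give all compactly supported isotopies of $Y$ along the circles.

(b) Take an annulus in $\Sigma$ with $\sigma=dx_1\wedge dy_1$, and put $(x_2,y_2)=(\theta,s)$. Suppose that $\psi$ translates $(x_1,x_2)$ by $(f(y_1),u(y_1))$, where $f$ and $u$ are integer constants near each end. It extends to the collar as the translation by $(f+y_2u',u)$. This is the gradient of a function of $y$, so the extension is symplectic and $T^2$-equivariant. Lemma \ref{local} gives $X_\psi\sim X$.

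A general $\psi$ covers a compactly supported symplectomorphism $\phi$ of $\Sigma$. The maps in (b) include the Dehn twists, so by Moser's theorem we may assume that $\phi$ is symplectically isotopic to the identity. The group $H^1_c(\Sigma;\Z)$ is generated by the duals of simple closed curves. Hence the maps in (b) with $f$ compactly supported realize every flux in $H^1_c(\Sigma;\R)$. So we may assume that $\phi$ is Hamiltonian, and then by (a) that it is the identity. Now $z\mapsto\theta(\psi(z,0))$ defines a class in $H^1_c(\Sigma;\Z)$, which we remove using (b) with $f=0$. What remains is isotopic to the identity along the circles, and (a) applies.
\end{proof}

The case of a Dehn twist is standard \cite{ADK}. We mostly use the proposition in the following form.

\begin{cor}\label{pieces}
Let $X$ be assembled from compact symplectic pieces by gluing their boundary components in pairs, along walls. Then the Luttinger equivalence class of $X$ depends only on the pieces and on the pairing, and not on the gluing maps.
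\end{cor}

\subsection{Circle actions}
Let $P(g,a)$ denote $\Sigma_g\times T^2$ with a product form for which $T^2$ has area $a$. The volume is fixed throughout and is omitted from the notation.

\begin{lemma}\label{cut}
Let $Z$ be a compact connected symplectic 4-manifold with a free circle action and a moment map $s:Z\to[0,a]$ such that $\partial Z=s^{-1}\{0,a\}$. If $X$ is obtained by gluing the two ends of $Z$, then $X\sim P(g,a)$, where $g$ is the genus of the reduced surfaces.
\end{lemma}

\begin{proof}
The two extreme reduced surfaces have equal areas. By the Duistermaat-Heckman formula the levels are trivial circle bundles, so $Z=\Sigma_g\times S^1\times[0,a]$. The form of $Z$ differs from a product form by $d\lambda$, with $\lambda$ pulled back from $\Sigma_g\times[0,a]$. The linear path between them is symplectic, because the reduced forms stay positive. The Moser vector field is tangent to the levels, because $\lambda$ vanishes on the orbits. So $Z$ is a symplectic product, and Corollary \ref{pieces} applies.
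\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Let $\xi$ generate the action. The periods of $\iota_\xi\omega$ are areas of tori, so they form a group $a\Z$ with $a\in\Q_{>0}$. Cutting along a level of the moment map $X\to\R/a\Z$ gives $X\sim P(g,a)$. Here $K\cdot[\omega]=(2g-2)a$, which settles the case $K\cdot[\omega]<0$.

Suppose that $g\geq1$, and write $a\,dx\wedge dy$ for the form of $T^2$. Choose a nonseparating curve $c\subset\Sigma_g$ and reglue along $c\times T^2$ by $y\mapsto y+1/m$. The field $\partial_x$ still generates a free circle action, now with period group $(a/m)\Z$. Hence $P(g,a)\sim P(g',a/m)$ for some $g'$. Given two manifolds, we can choose the two integers $m$ so that the resulting torus areas agree. The genera then agree too, since $K\cdot[\omega]$ does.
\end{proof}

\section{Manifolds with $\kappa=0$}

In this section we treat torus bundles first and K\"ahler surfaces afterwards.

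\subsection{Torus bundles}
By a \emph{flat bundle} we mean a $T^2$-bundle with constant transition maps in $SL_2(\Z)\ltimes T^2$. It carries the symplectic forms $a\,dx\wedge dy+\pi^*\tau$, where $a>0$ and $\tau$ is an area form on the base.

\begin{lemma}\label{flatT}
Let $N$ be a flat bundle over $T^2$ whose fiber and base have rational areas. Suppose that the holonomy along some essential simple closed curve is a translation of finite order. Then $N\sim P(1,1)$.
\end{lemma}

\begin{proof}
Choose coordinates $(\theta,s)$ on the base in which $\tau$ is constant and the curve is $s=0$. The 3-torus over this curve is a wall. After cutting along it, a rational multiple of $s$ generates a free circle action. Lemma \ref{cut} gives $N\sim P(1,a)$ with $a$ rational, and Theorem \ref{circle} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
The bundle is determined by commuting monodromies $A,B\in SL_2(\Z)$ along a basis $c_A,c_B$ of the base, and a vector $v\in\Z^2$ representing the Euler class \cite{SF}. An abelian subgroup of $PSL_2(\Z)$ is cyclic, so we can choose the basis with $B=\pm I$.

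If $B=I$, the total space is the mapping torus of a matrix $\Phi\in SL_3(\Z)$ with eigenvalue $1$. Choose coordinates on $T^3=T^2\times S^1$ in which $\Phi$ fixes $\partial_\theta$. Then $\Phi\in G(Y)$ for the standard wall $Y=T^3\subset T^4$, and Proposition \ref{reglue} applies.

If $B=-I$, the bundle is isomorphic to the flat bundle $N(A,h)$ with holonomies $z\mapsto Az+h$ and $z\mapsto -z$, where $h=v/2$. Give the fiber and the base area $1$. We claim that
\begin{equation}\label{gamma}
N(A\gamma,h)\sim N(A,h)\qquad\hbox{whenever }\gamma\equiv I \pmod 2.
\end{equation}
These $\gamma$ form a group generated by $-I$, $(x,y)\mapsto(x+2y,y)$ and $(x,y)\mapsto(x,y+2x)$. For $-I$, replace $c_A$ by $c_A+c_B$. The other two generators are symmetric, so take the first. Then $N(A\gamma,h)$ is obtained by regluing by $\gamma$ along the hypersurface $Y'$ over $c_B$.

Choose an odd function $f$ with $f(y+1)=f(y)+2$, equal to $0$ near $0$ and to $1$ near $1/2$. The map $(x+f(y),y)$ commutes with $-I$, so it acts on $Y'$. It is supported in the wall $\{0<y<1/2\}\times\R/2\Z\subset Y'$, so Proposition \ref{reglue} applies to it. It differs from $\gamma$ by $(x+2y-f(y),y)$. The function $2y-f(y)$ is odd and periodic, hence it is the derivative of an even periodic function $H(y)$. This $H$ is well defined on $Y'$. By the argument of case (a) above, the remaining regluing does not change the manifold. This proves \eqref{gamma}.

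Each conjugacy class of $SL_2(\Z/2)\cong S_3$ contains the reduction of a matrix of order $d=2$, $4$ or $6$. By \eqref{gamma} and a change of basis in the fiber, we may assume that $A$ is such a matrix. Then $A^{d/2}=-I$, and the holonomy along $c_B+\frac d2c_A$ is a translation of order at most $2$. Lemma \ref{flatT} gives $N(A,h)\sim(T^4,\omega_{std})$.
\end{proof}

\subsection{K\"ahler surfaces}

\begin{proof}[Proof of Theorem \ref{zero}]
If $c_2=0$, the surface is a complex torus or a hyperelliptic surface. By Moser's theorem we may use the flat K\"ahler form in the given class. A torus has a free symplectic circle action. A hyperelliptic surface is a flat bundle over its Albanese torus, with finite holonomy group whose linear part is cyclic, so Lemma \ref{flatT} applies. In both cases the surface is equivalent to $P(1,1)$.

Otherwise we have K3 surfaces, for which we refer to \cite{Hu}. Let $\Lambda$ be the K3 lattice. K\"ahler K3 surfaces whose K\"ahler classes correspond under an isometry are symplectomorphic. Indeed, after composing with a reflection fixing the class, the isometry is induced by a diffeomorphism \cite{Bo}, and cohomologous forms of K\"ahler type are symplectomorphic \cite[Section 1]{EV}. So we may write $X(u)$ for the manifold with class $u\in\Lambda\otimes\Q$.

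Let $c\in\Lambda$ be primitive with $c^2=c\cdot u=0$. We claim that $X(u)\sim X(u+tc)$ for all $t\in\Q$. Choose a very general real class $w\perp u,c$ with $w^2=u^2$. By surjectivity of the period map, there is a K3 surface with a holomorphic 2-form $\Omega$ in the class $u+iw$. Its Picard group is $\Z c$, so it has an elliptic fibration $\pi$ with fiber class $\pm c$. Let $\tau$ be a real 2-form on the base, supported near a regular value. The form $\Omega'=\Omega+\pi^*\tau$ is closed, with $\Omega'^2=0$ and $\Omega'\wedge\overline{\Omega'}>0$. Thus it is the holomorphic 2-form of another K3 surface; this is the degenerate twistor deformation of \cite{V}. By Yau's theorem and hyperk\"ahler rotation, $\re\Omega$ and $\re\Omega+\pi^*\tau$ are both of K\"ahler type. The fibers of $\pi$ are Lagrangian for $\re\Omega$, so Lemma \ref{local}, in action-angle coordinates, proves the claim.

Now suppose that $u^2=u'^2$. Primitive vectors of $\Lambda$ with equal squares are related by an isometry. So we may assume that $u$ and $u'$ lie in the rational span of one hyperbolic summand. Let $c$ be a primitive isotropic vector in a second one, and let $k$ be a positive integer with $ku,ku'\in\Lambda$. Then $ku+c$ and $ku'+c$ are primitive and have equal squares. Hence
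$$X(u)\sim X(u+c/k)\cong X(u'+c/k)\sim X(u').\qedhere$$
\end{proof}

\section{Flat forms on elliptic surfaces}

In this section we bring K\"ahler forms into a shape with many walls, and use the walls to change the symplectic class.

\subsection{Nodal fibrations}
A \emph{nodal fibration} $\pi:X\to B$ is a genus one Lefschetz fibration over a closed oriented surface of genus $g$, with $12n>0$ irreducible nodal fibers, in which we also allow multiple fibers of multiplicities $p_1,\dots,p_k$. A fiber of multiplicity $p$ has a neighborhood $(T^2\times D^2)/\Z_p$, where $\Z_p$ acts faithfully by translations on $T^2$ and by rotations on $D^2$. We regard $B$ as an orbifold and write $F$ for the class of a regular fiber. Note that $c_2=12n$. We use three classical facts.

\begin{enumerate}
\item[(F1)] The numbers $g,n,p_i$ determine a nodal fibration up to oriented fiber-preserving diffeomorphism. The monodromy is trivial outside a suitable disk containing the nodal values. For a suitable system of arcs in this disk, the vanishing cycles alternate between two curves meeting once. See \cite{Mo, Ma, Ue} and \cite[Chapter II]{FM}.
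\item[(F2)] A minimal elliptic surface with $c_2>0$ has arbitrarily small deformations, as an elliptic surface, which are nodal fibrations \cite[Part II]{Mo}.
\item[(F3)] Let $\omega$ be a symplectic form which is positive on the fibers, and which near the nodal fibers tames a complex structure making $\pi$ holomorphic. Then, rationally,
$$K=\delta F,\qquad \delta=2g-2+n+\sum(1-1/p_i).$$
This is Kodaira's formula, since such forms are all deformation equivalent by the argument of Thurston and Gompf \cite{Go}.
\end{enumerate}

\begin{definition}
A form $\omega$ as in (F3), with fiber area $a$, is $\epsilon$-flat if there are disjoint closed disks $\Delta_j$ around the nodal values, containing no cone points, such that
\begin{enumerate}
\item over their complement, $X$ is a flat bundle in the orbifold sense and $\omega=a\,dx\wedge dy+\pi^*\tau$;
\item each $\pi^{-1}(\Delta_j)$ has volume less than $(1+\epsilon)a^2/12$.
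\end{enumerate}
\end{definition}

Condition (1) holds for any symplectic form which is positive on the fibers and invariant under local fiberwise translation actions of $T^2$, agreeing on overlaps up to $SL_2(\Z)$. Indeed, the contractions of $\omega$ with the generators are closed, and their primitives give flat charts. By Moser's theorem, $\tau$ may be redistributed outside the $\Delta_j$ without changing $(X,\omega)$.

The next proposition is a variant of the semi-flat construction of Gross and Wilson \cite{GW}. The concentration of self-intersection at the nodes is the phenomenon studied in \cite{BKK}.

\begin{prop}\label{flat}
Let $(X,\omega)$ be a minimal K\"ahler elliptic surface with $c_2=12n>0$, fiber area $a$ and $[\omega]^2>na^2$. For every $\epsilon>0$, it is symplectomorphic to a nodal fibration with an $\epsilon$-flat form of fiber area $a$.
\end{prop}

\begin{proof}
Scale so that $a=1$, and deform the complex structure slightly as in (F2). Then $\omega$ still tames it. By stability of the K\"ahler condition, $[\omega]=[\omega']+[\re\Omega]$, where $\Omega$ is a holomorphic 2-form, $\omega'$ is K\"ahler and $[\omega']^2>n$. We will find a K\"ahler form $\omega''\in[\omega']$ which is translation invariant outside arbitrarily small disks $\Delta_j$, and whose volume over $\Delta_j$ tends to $1/12$ as $\Delta_j$ shrinks. This suffices. The form $\Omega$ is also translation invariant, so $\omega''+\re\Omega$ is $\epsilon$-flat. It tames the same complex structure as $\omega$ and is cohomologous to it, so Moser's theorem applies.

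\emph{Step 1: the flat current.} Let $D\subset B$ be a small disk without cone points. On $\pi^{-1}(D)$ the class of $\omega'$ is integral. So $\omega'$ is the curvature of a Hermitian holomorphic line bundle of degree one on the fibers. This bundle has a section $s$ whose divisor $S$ is a section of $\pi$. With $S$ as origin, the smooth fibers are $\C^*/q^{\Z}$, where $q$ is holomorphic on $D$. If $D$ is centered at a nodal value, $q$ is a coordinate and we have the Tate curve. Write $z=e^{2\pi ix}q^y\in\C^*$ and put
$$\Gamma=\log\Big|(1-z)\prod_{k\geq1}(1-q^kz)(1-q^k/z)\Big|+\tfrac12(y^2-y)\log|q|.$$
This function is invariant under $z\mapsto qz$. With $dd^c=\frac i\pi\partial\bar\partial$, we have $dd^c\Gamma=[S]-\beta$, where $\beta=dx\wedge dy$ away from the nodal fiber. In the coordinates $z$ and $w=q/z$ at the node, a potential of $\beta$ is
$$\frac{\log|z|\,\log|w|}{2\log|zw|}.$$
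It is convex and increasing in $\log|z|$ and $\log|w|$. Thus $\beta$ is a closed positive current. Its potentials tend to $-\infty$ at the node and are continuous elsewhere. Also
$$\beta=\omega'+dd^c\varphi_D,\qquad \varphi_D=\log|s|-\Gamma.$$

Another choice of the line bundle differs by a flat unitary bundle. This moves $S$ by a constant in the coordinates $(x,y)$, and does not change $\beta$. Near a multiple fiber we work on the $p$-fold cover and average $\varphi_D$ over $\Z_p$. So $\beta$ is globally defined. The differences $\varphi_D-\varphi_{D'}$ are pluriharmonic, hence pulled back from $B$. A partition of unity gives
$$T:=\beta+\pi^*\tau=\omega'+dd^c\varphi,$$
where $\tau$ is a smooth orbifold 2-form on $B$. By adding a function on $B$ to $\varphi$, we can replace $\tau$ by any form with the same integral.

\emph{Step 2: the volume of a node.} Smooth $\beta$ by adding $dd^c$ of a function supported over $\Delta_j$, and let $\mu$ be the resulting volume over $\Delta_j$. By Stokes' theorem, and since $\beta^2=0$ away from the nodal fibers, $\mu$ does not depend on the choices. It is therefore a constant attached to the Tate curve, and $[\beta]^2=12n\mu$.

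To compute $\mu$, take a nodal rational elliptic surface with a global section $S$ as origin. Then $[\beta]=S+tF$ for some $t$. The potentials of $\beta$ are continuous on $S$ and harmonic there outside finitely many points, so $[\beta]\cdot S=0$. As $S^2=-1$, we get $t=1$ and $[\beta]^2=1$. Hence $\mu=1/12$. Returning to $X$, we find $[\omega']^2=n+2\int\tau$. So $\int\tau>0$, and we take $\tau$ to be an area form.

\emph{Step 3: smoothing.} Now $T$ is a K\"ahler form away from the nodal fibers. Let $\zeta$ be a cutoff function on $B$, supported in the interiors of the $\Delta_j$ and equal to $1$ near their centers. For small $t>0$, the current $\omega'+dd^c((1-t\zeta)\varphi)$ is strictly positive everywhere. Indeed, it is at least $t\omega'$ where $\zeta=1$, and elsewhere it is a small smooth perturbation of $T$. Near each node, replace its local potential by the maximum of that potential and $|z|^2+|w|^2-C$, with $C$ large. The potentials are now continuous. Richberg's theorem \cite[Chapter I, \S5]{De} smooths them near the nodal fibers and keeps them strictly plurisubharmonic. The resulting K\"ahler form $\omega''$ equals $T$ outside the $\pi^{-1}(\Delta_j)$, and its volume over $\Delta_j$ is $\frac1{12}+2\int_{\Delta_j}\tau$.
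\end{proof}

\subsection{Changing the symplectic class}
Call a simple closed curve $c$ of regular values \emph{untwisted} if the monodromy along it is trivial on $H_1(T^2)$. Then $Y_c=\pi^{-1}(c)$ is a 3-torus.

\begin{lemma}\label{span}
If $n\geq2$ or $g\geq1$, the images of $H_2(Y_c;\Q)$, for $c$ untwisted, span $F^\perp\subset H_2(X;\Q)$.
\end{lemma}

\begin{proof}
We show that a class $u\in H^2(X;\Q)$ which vanishes on every $Y_c$ is a multiple of $F$. Let $B^\circ$ be the set of regular values. Since $u\cdot F=0$, the Leray sequence identifies the restriction of $u$ to $\pi^{-1}(B^\circ)$ with an element of $H^1(B^\circ;\mathcal V)$, where $\mathcal V$ is the local system $H^1(T^2;\Q)$. Such an element is an affine action $R$ of $\pi_1(B^\circ)$ on $\Q^2$ lifting the monodromy. It is zero if and only if $R$ has a fixed point.

By assumption, $R(c)=1$ for each untwisted $c$. In particular $R$ is trivial outside the disk $D$ of (F1). Let $\gamma_1,\dots,\gamma_{12n}$ be the loops around the nodal values given by the arcs of (F1). The class $u$ vanishes near each nodal fiber, so $R(\gamma_j)$ has a fixed point, and hence a line $\ell_j$ of fixed points.

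Suppose that $i\equiv j\pmod 2$, and that the $i$th and $j$th arcs arrive at an untwisted curve $c$ from opposite sides. Push $c$ along these arcs across the two nodal values. The new curve is simple and represents $c\gamma_i^{-1}\gamma_j$, up to orientation. So it is untwisted, and therefore $R(\gamma_i)=R(\gamma_j)$. If $n\geq2$, we take for $c$ the curve enclosing the first twelve arcs; this covers all pairs with $i\leq12<j$. If $g\geq1$, we take a nonseparating curve outside $D$. Then any two of the arcs can be prolonged disjointly, outside $D$, to its two sides.

In both cases $\ell_j$ depends only on the parity of $j$. The lines $\ell_1$ and $\ell_2$ are not parallel, and their common point is fixed by $R$. Thus $u$ vanishes on $\pi^{-1}(B^\circ)$. It is then dual to a combination of nodal and multiple fibers, and these are multiples of $F$.
\end{proof}

\begin{prop}\label{periods}
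Suppose that $n\geq2$ or $g\geq1$, and let $\omega$ be an $\epsilon$-flat form with rational class. Every $u\in H^2(X;\Q)$ with $u\cdot F=[\omega]\cdot F$ and $u^2=[\omega]^2$ contains an $\epsilon$-flat form Luttinger equivalent to $\omega$.
\end{prop}

\begin{proof}
Isotope an untwisted curve $c$ off the disks $\Delta_j$. Over an annulus around it, with coordinates $(\theta,s)$, we have $\omega=\eta+\pi^*\tau$, where $\eta$ is a constant rational 2-form on $Y_c$. So $Y_c$ is a wall. Reglue along it by the translation by a rational vector $v$ tangent to the fibers. This is a Luttinger equivalence, and the new form is again $\epsilon$-flat.

Let $\zeta(s)$ pass from $0$ to $1$ across the annulus. Translation by $\zeta(s)v$ identifies the new manifold with $X$, and the new form with
$$\omega\pm\zeta'(s)\,ds\wedge\iota_v\eta.$$
The forms $\iota_v\eta$ and $d\theta$ span $H^1(Y_c;\Q)$, and $\zeta'ds\wedge d\theta$ is dual to $\pm F$. So, modulo $F$, we can add to $[\omega]$ the dual of any class in $H_2(Y_c;\Q)$. By Lemma \ref{span}, finitely many such steps lead to a class $u+tF$. The square has not changed, so $t=0$.
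\end{proof}

\section{Elliptic surfaces with $\kappa=1$}

We now cut nodal fibrations into pieces whose symplectic structures do not remember the fibration, and prove Theorem \ref{one}.

\subsection{Caps}
A \emph{cap} $C$ is a part of a nodal fibration, lying over a disk, which is isomorphic to the complement of a neighborhood of a regular fiber in a rational elliptic surface. It is simply connected, $H_2(\partial C)$ injects into $H_2(C)$, and the quotient is the negative definite lattice $E_8$. We equip $C$ with the restriction of an $\epsilon$-flat form with rational class, and assume that $\partial C$ lies outside the $\pi^{-1}(\Delta_j)$. The periods of $\omega$ on $\partial C$ form a group $e\Z$ with $e>0$, and $\omega$ induces a \emph{period map}
$$\wp:H_2(C)/H_2(\partial C)\longrightarrow\Q/e\Z.$$

\begin{lemma}\label{cap}
Two caps with the same $e$, the same volume and isometric period maps are symplectomorphic. Their fiber areas need not agree.
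\end{lemma}

\begin{proof}
Collapse the characteristic circles of $\partial C$ by a symplectic cut. We obtain a closed manifold $\overline C$ containing a symplectic torus $T$ of square $0$ and area $e$. The fibration extends to a nodal fibration of $\overline C$ with $g=0$ and $n=1$. In it, $T$ is a fiber of some multiplicity $d\geq1$, and there are no other multiple fibers. By (F3), $K=-F/d=-T$. So $\overline C$ is simply connected, with $c_2=12$ and $K\cdot[\omega]<0$. By \cite{Liu} it is $\C\PP^2\sharp9\overline{\C\PP^2}$. Moreover $H_2(C)/H_2(\partial C)=T^\perp/\Z T$.

Let $C'$ be the second cap. Lift a basis of $T^\perp/\Z T$ to $T^\perp$. Its image under the given isometry has a lift to $T'^\perp$ with the same areas, because we can add multiples of $T'$. This gives an area-preserving isometry $T^\perp\to T'^\perp$ sending $T$ to $T'$. The orthogonal complement of each lifted $E_8$ is odd unimodular of rank two. It contains a unique class $E$ with $E^2=-1$ and $E\cdot T=1$, respectively $E'$ with $E'^2=-1$ and $E'\cdot T'=1$. We extend the isometry by $E\mapsto E'$. The two symplectic classes now differ by a multiple of $T$, which is zero because the volumes agree.

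Every isometry of $H_2(\C\PP^2\sharp9\overline{\C\PP^2})$ is induced by a diffeomorphism \cite{W}. By the Torelli theorem of Li and Mak \cite{LM}, two rational surfaces with anticanonical symplectic tori are symplectomorphic as pairs if a diffeomorphism matches the classes of the forms and of the tori. So $(\overline C,T)\cong(\overline{C'},T')$. After an isotopy, the symplectomorphism is unitary on the normal disks near $T$. It then lifts to the caps.
\end{proof}

\subsection{Presentations}
Let $B_0$ be a compact connected oriented 2-orbifold with $b$ boundary circles. Let $h:\pi_1^{orb}(B_0)\to\Z_m$ be a surjection which is injective on the local groups. It defines a connected smooth cover $\Sigma\to B_0$, with deck group generated by a map $f$. Put
$$W=(\Sigma\times T^2)/\Z_m,\qquad (z,x,y)\mapsto(f(z),x,y+1/m).$$
This is a flat bundle over $B_0$, with multiple fibers over the cone points.

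Assume that $b=n$ or $b=n+2$. Attach caps to the first $n$ boundary components of $W$ by fiber-preserving diffeomorphisms. If two components remain, suppose that they can be glued to each other by an isomorphism of flat bundles, and do so. The result is a nodal fibration. By (F1) it is isomorphic to any $X$ with the same $g,n,p_i$, and we call it a \emph{presentation} of $X$. Its \emph{type} is
$$(\chi(\Sigma);\nu_1,\dots,\nu_b),$$
where $\nu_j$ is the number of boundary circles of $\Sigma$ over the $j$th boundary circle of $B_0$. For either value of $b$,
\begin{equation}\label{chi}
-\chi(\Sigma)=m\delta.
\end{equation}

A class on $X$ with fiber area $a$ is \emph{adapted} if its pullback to $W$ is $[a\,dx\wedge dy]$. For $a\in\Q_{>0}$, the Mayer-Vietoris sequence gives rational adapted classes with arbitrary period maps on the caps. Adding a multiple of $F$ gives them any rational square. If $B_0$ is a disk with cone points, then $H^2(W;\Q)=\Q$ and every class is adapted.

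\begin{prop}\label{compare}
Let $X$ and $X'$ have the same $n$ and presentations of the same type. Let $\omega$ and $\omega'$ be $\epsilon$-flat forms with rational adapted classes, such that corresponding caps have isometric period maps. Suppose that they have the same $K\cdot[\omega]$ and the same volume $V>n(1+\epsilon)\max(a,a')^2$. Then $(X,\omega)\sim(X',\omega')$.
\end{prop}

\begin{proof}
After an isotopy of the base, the disks $\Delta_j$ lie under the interiors of the caps. Choose $V_0$ with $(1+\epsilon)\max(a,a')^2<V_0<V/n$. Redistributing $\tau$ and $\tau'$, we give every cap volume $V_0$. Then $W$ and $W'$ have equal volumes.

The flat structure of $\omega$ over $B_0$ has trivial linear holonomy. Its translation holonomy along a loop is determined by the periods of $\omega$ on the 3-torus over that loop. As $[\omega]$ is adapted, $(W,\omega)$ is therefore $(\Sigma\times T^2)/\Z_m$ with the form $\sigma+a\,dx\wedge dy$, where $\sigma$ is the lift of $\tau$. Put $\theta=x$ and $s=ay$. Then $W$ is obtained from
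$$\big(\Sigma\times S^1\times[0,l],\ \sigma+d\theta\wedge ds\big),\qquad l=a/m,$$
by gluing the two ends by $f\times\mathrm{id}$. The $j$th boundary component of $W$ has period group $\nu_jl\,\Z$. By \eqref{chi}, $l=-K\cdot[\omega]/\chi(\Sigma)$, so $l=l'$. Consequently corresponding caps have the same $e$, and they are symplectomorphic by Lemma \ref{cap}.

The surfaces $\Sigma$ and $\Sigma'$ have the same topological type and area. The maps $f$ and $f'$ permute their boundary circles in cycles of the same lengths $\nu_j$, and they act by rotations in suitable collar coordinates $(x_1,y_1)$. Identify $\Sigma$ with $\Sigma'$ by an area-preserving diffeomorphism which matches the permutations and, near the boundary, the collar coordinates. Then $f^{-1}f'$ is a rotation near each boundary circle. Hence $f'=f\psi R$, where $\psi$ is supported in the interior and $R$ is the time-one map of a Hamiltonian $H(y_1)$ supported in the collars.

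Regluing $W$ by $\psi$ along the wall $\operatorname{int}\Sigma\times S^1$ is achieved by Luttinger surgeries in its interior, by Proposition \ref{reglue}. Regluing by $R$ does not change the symplectic manifold with boundary. This follows as in case (a) of that proposition, since the flow of $\zeta(s)H(y_1)$ is tangent to $\partial W$. So Luttinger surgeries turn $W$ into $W'$, respecting the numbering of the boundary components. Corollary \ref{pieces} completes the proof.
\end{proof}

Finding presentations of the same type is an arithmetic problem. The values of $h$ on the handles are arbitrary. Its values on the cone loops must have orders $p_i$, and together with its values $r_j$ on the boundary circles they must add up to zero. We have $\nu_j=\gcd(r_j,m)$.

\begin{lemma}\label{arith}
Let $X$ be a nodal fibration with $\delta>0$.
\begin{enumerate}
\item Let $X'$ have the same $n$ and $\delta'>0$. If $n\geq2$, or if $g,g'\geq1$, then $X$ and $X'$ have presentations of the same type.
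\item If $n=1$ and $g=0$, then $X$ has a presentation over a disk with cone points, whose type is that of a presentation of some $X'$ with $n'=1$, $g'\geq1$ and $m'\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo each prime power in $m$ separately, and use two elementary facts. Modulo an odd prime power, every residue is a sum of $t$ units, for each $t\geq2$. Modulo a power of $2$, every even residue is a sum of $t$ units, for each even $t\geq2$.

(1) If $n\geq2$, let $B_0$ have genus $g$ and $b=n$. If $n=1$, let it have genus $g-1$ and $b=3$. Do the same for $X'$. Choose even integers $m,m'$ with $m\delta=m'\delta'$, divisible by all $2p_i$ and all $2p_i'$ respectively. Let $h$ be $m/p_i$ on the $i$th cone loop and zero on the handles. Then $\sum r_j$ has to be a prescribed even residue. If $b$ is even, we can take all $r_j$ to be units. If $b$ is odd, we can take $\gcd(r_1,m)=2$ and the other $r_j$ to be units. In both cases $h$ is surjective.

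When $n=1$, the holonomies of the last two boundary components are translations of order exactly $m$. Since $SL_2(\Z)$ acts transitively on such translations, these components can be glued as required. We make the same choices for $X'$. By \eqref{chi}, the types agree.

(2) Let $m$ be the least common multiple of the $p_i$. Modulo each maximal prime power in $m$, at least one cone loop must be sent to a unit, and we are free to choose these units. For an odd prime, we can make $r_1$ a unit. For the prime $2$, either the number of these loops is odd and $r_1$ is odd, or it is even and we can arrange $r_1\equiv2$. Thus $h$ is surjective and $\nu_1\leq2$. As $\chi(\Sigma)<0$, the genus $\gamma$ of $\Sigma$ is positive.

If $\nu_1=1$, take $m'=1$ and $B_0'=\Sigma$. If $\nu_1=2$, take $m'=2$, and let $B_0'$ be a torus with one boundary circle and $2\gamma-2$ cone points of order $2$. Let $h'$ be nonzero on the cone loops and on one generator of the handle. Then $\nu_1'=2$ and $\chi(\Sigma')=-2\gamma=\chi(\Sigma)$.
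\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{one}]
Let $c_2=12n$, $V=[\omega_i]^2$ and $a_i=[\omega_i]\cdot F_i$. The smallest positive value of $\delta$ is $1/6$, so $a_i\leq6K\cdot[\omega]$. Hence the first inequality of the theorem implies \eqref{bound}. Choose $\epsilon>0$ with $V>n(1+\epsilon)a_i^2$ for $i=1,2$. By Proposition \ref{flat}, we may assume that the $X_i$ are nodal fibrations and the $\omega_i$ are $\epsilon$-flat.

Suppose first that $n\geq2$ or that both bases have positive genus. Choose presentations by Lemma \ref{arith}(1). By Proposition \ref{periods}, we may assume that both classes are adapted and that all period maps are zero. Then Proposition \ref{compare} gives $X_1\sim X_2$.

It remains to reduce to this case when $n=1$ and the base of some $X_i$ is a sphere. Take $X'$ from Lemma \ref{arith}(2), realized by a projective surface, and put $a'=m'a_i/m\leq a_i$. Apply Proposition \ref{flat} to a rational K\"ahler class on $X'$ with fiber area $a'$ and large square. Then decrease $\tau$ outside the disks until the volume is $V$. This is possible because the volume over the disks is less than $V$. By \eqref{chi}, $X'$ and $X_i$ have the same $K\cdot[\omega]$.

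The class $[\omega_i]$ is automatically adapted. Proposition \ref{periods}, applied to $X'$, gives an $\epsilon$-flat form there whose class is adapted and has the same period map as $[\omega_i]$. By Proposition \ref{compare}, $X_i\sim X'$. So we can replace $X_i$ by $X'$, whose base has positive genus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{log}]
Choose ample rational classes, scaled so that the values of $K\cdot[\omega]$ agree. Since $K$ is nef and $K^2=0$, adding $tK$ with $t>0$ preserves ampleness and $K\cdot[\omega]$, and increases $[\omega]^2$ by $2tK\cdot[\omega]$. So we can make the two squares equal and large. Apply Theorem \ref{one} and multiply both forms by a common denominator.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The surgeries above are performed one after another, and the intermediate forms need not be integral. Theorem \ref{zero} is false if all the tori are required to be disjoint: \cite[Appendix A]{DHN} gives two integral forms on a hyperelliptic surface which are related by successive surgeries but not by disjoint ones.
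\item By Step 2 of Proposition \ref{flat}, the flat current absorbs volume $a^2/12$ at each node. This is the source of \eqref{bound}, and smaller volumes would require a different normal form.
\end{enumerate}
\end{remark}

\begin{thebibliography}{DHN}

\bibitem[A]{A} D. Auroux, \emph{Some open questions about symplectic 4-manifolds, singular plane curves, and braid group factorizations}, arXiv:math/0410119.

\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003), 185--203.

\bibitem[BK]{BK} S. Baldridge and P. Kirk, \emph{A symplectic manifold homeomorphic but not diffeomorphic to $\C\PP^2\sharp3\overline{\C\PP^2}$}, Geom. Topol. 12 (2008), 919--940.

\bibitem[Bo]{Bo} C. Borcea, \emph{Diffeomorphisms of a K3 surface}, Math. Ann. 275 (1986), 1--4.

\bibitem[BKK]{BKK} J. I. Burgos Gil, J. Kramer and U. K\"uhn, \emph{The singularities of the invariant metric on the Jacobi line bundle}, in: Recent Advances in Hodge Theory, Cambridge Univ. Press, 2016.

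\bibitem[DHN]{DHN} X. Dai, B. Hao and S. Ning, \emph{Geography of Klein bottle Luttinger surgery}, arXiv:2611.23681.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, Institut Fourier, 2012.

\bibitem[EV]{EV} M. Entov and M. Verbitsky, \emph{Rigidity of Lagrangian embeddings into symplectic tori and K3 surfaces}, arXiv:2105.05971.

\bibitem[FM]{FM} R. Friedman and J. W. Morgan, \emph{Smooth Four-Manifolds and Complex Surfaces}, Springer, 1994.

\bibitem[Go]{Go} R. E. Gompf, \emph{Locally holomorphic maps yield symplectic structures}, Comm. Anal. Geom. 13 (2005), 511--525.

\bibitem[GW]{GW} M. Gross and P. M. H. Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. 55 (2000), 475--546.

\bibitem[HL]{HL} C.-I. Ho and T.-J. Li, \emph{Luttinger surgery and Kodaira dimension}, Asian J. Math. 16 (2012), 299--318.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 Surfaces}, Cambridge Univ. Press, 2016.

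\bibitem[I]{I} N. Iida, \emph{On Auroux's Luttinger-surgery uniqueness question}, arXiv:2609.29561.

\bibitem[LM]{LM} T.-J. Li and C. Y. Mak, \emph{Symplectic log Calabi-Yau surface: deformation classes}, Adv. Theor. Math. Phys. 20 (2016), 351--379.

\bibitem[Liu]{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996), 569--585.

\bibitem[Lu]{Lu} K. M. Luttinger, \emph{Lagrangian tori in $\R^4$}, J. Differential Geom. 42 (1995), 220--228.

\bibitem[Ma]{Ma} Y. Matsumoto, \emph{Diffeomorphism types of elliptic surfaces}, Topology 25 (1986), 549--563.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{Introduction to Symplectic Topology}, third edition, Oxford Univ. Press, 2017.

\bibitem[Mo]{Mo} B. Moishezon, \emph{Complex Surfaces and Connected Sums of Complex Projective Planes}, Lecture Notes in Math. 603, Springer, 1977.

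\bibitem[SF]{SF} K. Sakamoto and S. Fukuhara, \emph{Classification of $T^2$-bundles over $T^2$}, Tokyo J. Math. 6 (1983), 311--327.

\bibitem[Ue]{Ue} M. Ue, \emph{On the diffeomorphism types of elliptic surfaces with multiple fibers}, Invent. Math. 84 (1986), 633--643.

\bibitem[V]{V} M. Verbitsky, \emph{Degenerate twistor spaces for hyperk\"ahler manifolds}, J. Geom. Phys. 91 (2015), 2--11.

\bibitem[W]{W} C. T. C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. 39 (1964), 131--140.

\end{thebibliography}

\end{document}
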